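\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newenvironment{problem}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Problem #1.}]}{\end{trivlist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\vp}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness of the Two Dimensional Tactoid]{Uniqueness for the Two Dimensional Liquid Crystal Droplet Problem with Tangential Boundary Condition}
\author{Claude}
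\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar nematic droplets that minimize the sum of the elastic energy and the perimeter, with prescribed area and tangential anchoring. Geng and Lin proved that a minimizer with two cusps exists in a class of symmetric graph-like domains. We prove that it is unique for every value of the area. It is also the unique minimizer among all rectifiable Jordan domains carrying a bipolar director field, with no symmetry or graph assumption, and it is the only critical point of the energy in its conformal formulation. Its curvature decreases strictly from the equator to the cusps, where it tends to $-1/2$. The main step is to show that every critical point is strictly stable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A nematic droplet in an isotropic fluid selects its shape and its director field simultaneously. In the planar one-constant Oseen--Frank model, a droplet $\Omega$ with director $n:\Omega\to\mathbb S^1$ has energy
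\begin{equation}\label{energy}
\int_\Omega|\na n|^2+\mathcal H^1(\pa\Omega).
\end{equation}
When $n$ must be tangent to the boundary, one expects a spindle with two tips, called a \emph{tactoid}.

Lin and Poon \cite{LP} studied the droplet problem among convex domains. Existence in larger classes was obtained by Li and Wang \cite{LW} and by Giacomini and Paparini \cite{GP}. For normal anchoring, the uniqueness results of \cite{LP,LW} identify the optimal droplet as a ball. No explicit candidate is available for tactoids. In the physics literature, conformal maps have been used to compute the director and to optimize over special families of planar shapes \cite{RB,BOS}.

The closest earlier work is that of Geng and Lin \cite{GL}. They consider domains symmetric about an axis whose upper boundary runs monotonically from left to right. They prove that a minimizer exists, that it has two cusps, and that its boundary is a chord-arc curve with normal in $H^{1/2}$. They ask whether this curve is smooth and whether it is a Lipschitz graph. To our knowledge, uniqueness was not known for any value of the area.

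Our main result, Theorem \ref{main}, states the following for \emph{every} area.
\begin{itemize}
\item The minimizer of Geng and Lin is unique.
\item Up to rigid motions, it is the unique minimizer among all bipolar droplets. No symmetry or graph property is assumed.
\item It is the only critical point of the conformal form of the energy, and it is strictly stable.
\item Its upper boundary is a smooth even graph. The curvature decreases strictly from a value in $(0,\frac12)$ at the top to $-\frac12$ at the cusps.
\end{itemize}
The last item answers both questions of \cite{GL} along the way. We do not treat domains with holes, or directors that reverse their orientation along the boundary more than twice.

Several ingredients are borrowed. Writing the elastic energy as the Dirichlet integral of $\log f'$, for a conformal map $f$, is suggested by the link with Weil--Petersson curves in \cite[Section 2.3]{GL}; see also \cite{Bi}. We use moving planes and their conformal variant \cite{Se,LZ}, Weinberger's $P$-function \cite{We}, and the ground state representation of nonlocal forms \cite{FS}. Multiplying a test function by the coordinates of a conformal map onto the disk is in the spirit of Hersch \cite{He}. Estimates for even functions are deduced from estimates for odd ones in \cite{CFM}. For the passage from nondegeneracy to uniqueness in a nonlocal problem, see Frank and Lenzmann \cite{FL}.

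In \cite{FL} an exact scaling relates the solutions of different masses. Here there is none, and the area constraint leads to a slope condition of Vakhitov--Kolokolov type \cite{VK}. We verify it by an explicit estimate that is uniform in the area.

\subsection{Mathematical Formulation}
Denote the coordinates of the physical plane by $(X,Y)$. Following \cite{GL}, consider simple rectifiable curves $\Gamma\subset\{Y\ge0\}$ from $(-a,0)$ to $(a,0)$, with $a>0$ free, along which $X$ is nondecreasing and which meet the axis in a set of length zero. Let $\Omega_\Gamma$ be the region between $\Gamma$ and the axis. Let $\Theta$ be the harmonic function in $\Omega_\Gamma$ that vanishes on the axis and equals the inclination angle of $\Gamma$ on $\Gamma$. The class $\mathcal G_v$ consists of the curves for which $|\Omega_\Gamma|=v$ and $\Theta$ has finite Dirichlet integral.

\begin{problem}{P}
Minimize $\int_{\Omega_\Gamma}|\na\Theta|^2+\mathcal H^1(\Gamma)$ over $\mathcal G_v$.
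\end{problem}

A \emph{bipolar droplet} is a Jordan domain $\Omega$ with rectifiable boundary, together with $n\in H^1(\Omega;\mathbb S^1)$ and two points $p_-\neq p_+$ of $\pa\Omega$, with the following property. On both arcs of $\pa\Omega\setminus\{p_\pm\}$, the field $n$ equals almost everywhere the unit tangent pointing from $p_-$ to $p_+$. Boundary values are taken through a Riemann map. On the chord-arc curves of \cite{GL} they are the usual traces.

\begin{problem}{Q}
Minimize \eqref{energy} over bipolar droplets of area $V$.
\end{problem}

We relax both problems to a problem on the strip $S=\{z=x+iy:|y|<\pi/2\}$, which $\tau=\tanh(z/2)$ maps onto the unit disk. Put
\[
D(u)=\int_S|\na u|^2,\quad P(u)=\int_{\pa S}e^u,\quad A(u)=\int_Se^{2u},\quad E=D+P .
\]
Let $\cH$ be the Hilbert space of harmonic functions on $S$ with $\|\vp\|^2=D(\vp)+\vp(0)^2<\infty$, and let $\cX=\{u\in\cH:P(u)<\infty\}$.

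\begin{problem}{S}
Minimize $E(u)$ over $u\in\cX$ with $A(u)=V$.
\end{problem}

We call $u\in\cX$ \emph{critical} if, for some $\lambda$ and all bounded $\vp\in\cH$,
\begin{equation}\label{EL}
2\int_S\na u\cdot\na\vp+\int_{\pa S}e^u\vp=2\lambda\int_Se^{2u}\vp .
\end{equation}
Taking $\vp=1$ gives $\lambda=P/(2A)>0$. Minimizers are critical, as one sees by varying $u+\varepsilon\vp$ and adding a constant to restore the area.

Section 2 establishes the symmetry and the shape of an arbitrary critical point. Section 3 proves its strict stability. Section 4 deduces the main theorem by a mountain pass argument.

\section{Geometric properties of critical points}

\subsection{Conformal description and regularity}
Every $\vp\in\cH$ is the Poisson integral of its trace. The functions with smooth compactly supported trace are dense in $\cH$, and Hardy's inequality gives
\begin{equation}\label{hardy}
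\int_S\frac{\vp^2}{1+x^2}+\int_{\pa S}\frac{\vp^2}{1+x^2}\le C\|\vp\|^2 .
\end{equation}
For $u\in\cX$, let $u_j$ be the mean of $u$ on $S_j=S\cap\{|x-j|<2\}$, $j\in\mathbb Z$. The inequalities of Poincar\'e, Jensen and Trudinger, with their trace versions, give for all $p<\infty$
\begin{equation}\label{trud}
\sum_je^{u_j}<\infty,\qquad \|e^u\|_{L^p(S_j)}+\|e^u\|_{L^p(\pa S\cap\overline{S_j})}\le C(p,D(u))\,e^{u_j}.
\end{equation}
In particular $A(u)<\infty$.

\begin{lemma}\label{conformal}
Let $(\Omega,n)$ be a bipolar droplet, and let $f:S\to\Omega$ be conformal with $f(\pm\infty)=p_\pm$. Then $u=\log|f'|\in\cX$, $A(u)=|\Omega|$, and the energy \eqref{energy} is at least $E(u)$. Equality holds exactly when $n\circ f=f'/|f'|$.
\end{lemma}

\begin{proof}
By the lifting theorem \cite{BZ}, $n\circ f=e^{i\theta}$ with $\int_S|\na\theta|^2=\int_\Omega|\na n|^2$. Let $g$ be holomorphic with $\Im g\in\cH$ the harmonic replacement of $\theta$. Regard $f'$ and $e^{-g}$ as functions of $\tau$. Both lie in the Hardy space $H^1$ of the disk: the first because $\pa\Omega$ is rectifiable, the second because $g$ has finite Dirichlet integral. Their product is positive almost everywhere on the circle.

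A function in the Hardy space $H^{1/2}$ with nonnegative boundary values is constant \cite{NN}. So $f'=e^g$ after adding a real constant to $g$. Then $D(u)=D(\Im g)\le\int_\Omega|\na n|^2$, with equality exactly when $\theta=\Im g$. Finally $P(u)$ and $A(u)$ are the perimeter and the area of $\Omega$.
\end{proof}

For the rest of this section and in Section 3, $u$ is critical. Let $U$ be the Green potential of $\lambda e^{2u}$ in $S$, so that $-\Delta U=\lambda e^{2u}$ and $U=0$ on $\pa S$. On $\pa S$, with outer normal $\nu$, put
\[
\rho=e^{-u},\qquad \kappa=e^{-u}u_\nu .
\]
For a droplet, $\kappa$ is the curvature of the boundary.

\begin{lemma}\label{regular}
We have $\na u,U\in H^k(S)$ for all $k$. Moreover $u\to-\infty$ as $|x|\to\infty$, $|\na U|\le Ce^{2u}$, and
\begin{equation}\label{bc}
u_\nu+U_\nu+\tfrac12e^u=0\quad\text{on }\pa S .
\end{equation}
In particular $\kappa>-\frac12$, and $\kappa\to-\frac12$ as $|x|\to\infty$.
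\end{lemma}

\begin{proof}
By Green's formula, \eqref{EL} says that $u$ is a weak solution of the Neumann problem \eqref{bc}. Put
\[
\varepsilon_j=\|\na u\|_{L^2(S_j)}+\sum_ie^{-|i-j|}e^{u_i}.
\]
This sequence is square summable. The Green function of $S$ decays like $e^{-|x-\tilde x|}$. Hence \eqref{trud} and the local $L^p$ estimates bound $U$ in $C^{1,\alpha}$, and then $u-u_j$ in $C^\alpha$, by $C\varepsilon_j$ on a slightly smaller rectangle. Applying the Schauder estimates alternately to $U$ and $u$ bounds their $C^k$ norms on $S\cap\{|x-j|<1\}$, with $u$ replaced by $u-u_j$, by $C_k\varepsilon_j$. This proves the Sobolev bounds and $u\to-\infty$.

Since $\na u\to0$ at infinity, $u(\tilde z)\le u(z)+\frac14|x-\tilde x|+C$. The Green representation then gives $|\na U|\le Ce^{2u}$. The last assertion follows from $\kappa+\frac12=-e^{-u}U_\nu$ and Hopf's lemma.
\end{proof}

In the physical plane, \eqref{bc} is the overdetermined torsion problem $-\Delta U=\lambda$ in $\Omega$, with $U=0$ and $|\na U|=\kappa+\frac12$ on $\pa\Omega$. It has a first integral.

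\begin{lemma}\label{integral}
We have
\begin{equation}\label{hopf}
U_{zz}-2u_zU_z+u_{zz}-u_z^2=0\quad\text{in }S,
\end{equation}
and on each boundary line
\begin{equation}\label{ode}
2\rho\rho''-\rho'^2=\lambda-\kappa-\kappa^2 .
\end{equation}
At each end of each line, $\rho''$ has a finite positive limit. Also $e^u\le C(1+x^2)^{-1}$ in $S$.
\end{lemma}

\begin{proof}
The left side of \eqref{hopf} is holomorphic, because $U_{z\bar z}=-\frac\lambda4e^{2u}$, and it tends to zero at infinity. On $\pa S$ its imaginary part is $-\frac12(\pa_x-u_x)(U_y+u_y)$, which vanishes by \eqref{bc}. This proves \eqref{hopf}. Its real part on $\pa S$ reads
\[
\lambda e^{2u}-u_\nu^2-e^uu_\nu+2u_{xx}-u_x^2=0,
\]
which is \eqref{ode}.

The right side $G$ of \eqref{ode} tends to $\lambda+\frac14>0$. So for large $x$ the function $\rho$ is convex, and it is increasing because $\rho\to\infty$. From $(\rho'^2/\rho)'=G\rho'/\rho^2$ we see that $\rho'^2/\rho$ has a finite positive limit. Hence so does $\rho''=(G+\rho'^2)/(2\rho)$. The end $x\to-\infty$ is the same. This bounds $e^u$ on $\pa S$, and Jensen's inequality for the Poisson integral bounds it in $S$.
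\end{proof}

By \eqref{hardy}, it follows that \eqref{EL} holds for all $\vp\in\cH$, and that $\vp\mapsto e^u\vp$ is compact from $\cH$ to $L^2(S)$. It also follows that the second variation
\begin{equation}\label{Q}
Q(\vp)=D(\vp)+\frac12\int_{\pa S}e^u\vp^2-2\lambda\int_Se^{2u}\vp^2
\end{equation}
is a continuous quadratic form on $\cH$.

\subsection{Symmetry}
\begin{proposition}\label{symmetry}
After a translation in $x$, the function $u$ is even in $x$ and in $y$, and $u_x\le0$ for $x>0$.
\end{proposition}

\begin{proof}
We use two families of anticonformal reflections $\sigma$ of $S$, each with a cap $\Sigma_\alpha$ lying on one side of the fixed curve:
\begin{align*}
\text{(a)}\quad&\sigma(z)=2\alpha-\bar z,&&\Sigma_\alpha=S\cap\{x>\alpha\},&&\alpha\in\R;\\
\text{(b)}\quad&e^{\sigma(z)}=\overline{e^z}+2i\alpha,&&\Sigma_\alpha=S\cap\{e^x\sin y>\alpha\},&&\alpha>0.
\end{align*}
Let $\gamma$ be the logarithm of the conformal factor of $\sigma$. It is $0$ in case (a) and $\log|e^z/(e^z-2i\alpha)|$ in case (b). Put $u^\sigma=u\circ\sigma+\gamma$ and $w_\alpha=u-u^\sigma$. The function $w_\alpha$ is harmonic and odd under $\sigma$.

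In case (b), $w_\alpha\to-\infty$ at the boundary point where $e^z=2i\alpha$, because $u=o(|x|)$. Elsewhere on $\pa S$ we have $\gamma_\nu=0$, and $\na\gamma=O(e^{-x})$ as $x\to+\infty$. So in both cases $w_\alpha^+$ has finite Dirichlet integral in $\Sigma_\alpha$, and $\int_{\Sigma_\alpha}\na\gamma\cdot\na w_\alpha^+=0$.

Let $\psi\in\cH$ be odd under $\sigma$ with the trace of $w^+_\alpha$ on $\pa\Sigma_\alpha$. Then $\psi\ge w_\alpha^+$ in $\Sigma_\alpha$, and
\[
\int_S\na u\cdot\na\psi=\int_{\Sigma_\alpha}\na(u-u\circ\sigma)\cdot\na w_\alpha^+=\int_{\Sigma_\alpha}|\na w_\alpha^+|^2\ge\int_{\Sigma_\alpha}|\na\psi|^2 .
\]
Test \eqref{EL} with $\psi$, and fold the other two integrals onto the cap. The boundary term has the nonnegative integrand $(e^u-e^{u^\sigma})\psi$. Since $e^{2u}-e^{2u^\sigma}\le2e^{2u}w_\alpha^+$, we obtain
\begin{equation}\label{moving}
\int_{\Sigma_\alpha}|\na\psi|^2\le2\lambda\int_{\Sigma_\alpha\cap\{w_\alpha>0\}}e^{2u}\psi^2 .
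\end{equation}
For large $\alpha$ this forces $\psi=0$, that is, $w_\alpha\le0$ in $\Sigma_\alpha$. In case (a) use Hardy's inequality and $e^{2u}\le Cx^{-4}$. In case (b) use Poincar\'e's inequality on vertical segments.

Let $\alpha_*$ be the infimum of the $\alpha$ such that $w_\beta\le0$ in $\Sigma_\beta$ for all $\beta\ge\alpha$. Suppose that $\alpha_*$ lies in the parameter range and that $w_{\alpha_*}\not\equiv0$. Then $w_{\alpha_*}<0$ in its cap. Choose $\alpha_n\uparrow\alpha_*$ with $\psi_n\ne0$, and normalize $D(\psi_n)=1$. The $\psi_n$ vanish at points of a fixed compact subset of $S$, so they are bounded in $\cH$. Thus $e^u\psi_n$ is precompact in $L^2(S)$. The indicator functions of $\Sigma_{\alpha_n}\cap\{w_{\alpha_n}>0\}$ tend to zero almost everywhere. This contradicts \eqref{moving}.

In case (a), $\alpha_*>-\infty$ because $u\to-\infty$ as $x\to-\infty$. Hence $w_{\alpha_*}\equiv0$, and $u_x\le0$ for $x>\alpha_*$. In case (b), $w_\alpha$ never vanishes identically, so $\alpha_*=0$ and $u(z)\le u(\bar z)$ for $y>0$. The function $u(\bar z)$ is also critical, so equality holds.
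\end{proof}

\subsection{The slope and the curvature}
From now on $u$ is centered as in Proposition \ref{symmetry}. Let $g=u+i\Theta$ be holomorphic with $\Theta=0$ on the real axis, and put
\[
m=-u_x,\qquad s=\sinh x,\qquad t=\cosh x,\qquad T=\tanh x .
\]
Functions of $x$ alone denote values on the top line $y=\pi/2$. The \emph{quadrant} is $S\cap\{x>0,\ y>0\}$.

The holomorphic vector fields $\xi=-1$, $-i\cosh z$, $-i\sinh z$ are tangent to $\pa S$. The corresponding harmonic functions $\phi=\Re(\xi'+g'\xi)$ have top values
\[
\phi_1=m,\qquad \phi_2=t-ms,\qquad \phi_3=s-mt .
\]
Here $\phi_1$ is odd in $x$ and even in $y$, $\phi_2$ is even in $x$ and odd in $y$, and $\phi_3$ is odd in both variables.

The function $W=\xi\cdot\na U$ vanishes on $\pa S$ and satisfies $-\Delta W=2\lambda e^{2u}\phi$. Multiplying \eqref{bc} by $\xi$ and differentiating in $x$ gives
\begin{equation}\label{jacbc}
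\phi_\nu+W_\nu+\tfrac12e^u\phi=0 .
\end{equation}
Green's formula then gives
\begin{equation}\label{jacobi}
\int_{\pa S}\big(\phi_\nu+\tfrac12e^u\phi\big)\vp=2\lambda\int_Se^{2u}\phi\,\vp
\end{equation}
for $\vp\in\cH$ with bounded compactly supported trace. For $\phi_2$ and $\phi_3$ we require $\vp$ to be odd in $y$. Such a $\vp$ decays like $e^{-2|x|}$, while $\phi$ and $W$ are $O(e^{|x|})$, so there are no terms at infinity.

For $\phi_1$, the function $W=-U_x$ is bounded and superharmonic in $S\cap\{x>0\}$, with zero boundary values. So it is nonnegative there. By \eqref{jacbc} and Hopf's lemma, $m>0$ on $\overline S\cap\{x>0\}$.

\begin{lemma}\label{ground}
Let $(S',\phi,Z)$ be $(S\cap\{x>0\},\phi_1,\sinh z)$ or $(S\cap\{y>0\},\phi_2,e^{2z})$. Let $\Gamma'$ be the relative interior of $\pa S'\cap\pa S$, and assume $\phi>0$ on $\Gamma'$. If $\vp\in\cH$ is odd in $x$, respectively in $y$, and $\eta=\vp/\phi$, then
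\[
Q(\vp)\ge\iint_{\Gamma'\times\Gamma'}\frac{|Z'(p)Z'(\tilde p)|}{\pi|Z(p)-Z(\tilde p)|^2}\,\phi(p)\phi(\tilde p)\big(\eta(p)-\eta(\tilde p)\big)^2 .
\]
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that the trace of $\vp$ is smooth and compactly supported in $\Gamma'$. The map $Z$ sends $S'$ onto a half-plane. By the growth bound, $\phi$ is the Poisson integral in $S'$ of its trace.

Let $\chi\in\cH$ have the parity of $\vp$ and the trace $\vp^2/\phi$ on $\Gamma'$. The Cauchy--Schwarz inequality gives $\vp^2\le\phi\chi$ in $S'$. By \eqref{jacobi} applied to $\chi$,
\[
\tfrac12Q(\vp)\ge\int_{S'}|\na\vp|^2-\int_{\Gamma'}\frac{\phi_\nu}{\phi}\vp^2 .
\]
By Douglas' formula in the half-plane and the identity
\[
(\vp-\tilde\vp)^2-(\phi-\tilde\phi)\Big(\frac{\vp^2}\phi-\frac{\tilde\vp^2}{\tilde\phi}\Big)=\phi\tilde\phi\,(\eta-\tilde\eta)^2,
\]
the right side is half of the stated double integral. Here and below a tilde denotes evaluation at the second variable.
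\end{proof}

\begin{proposition}\label{slope}
For $x>0$ we have $0<m\le T$ on the top line. Consequently $1/t\le\phi_2\le t$ on that line, and $-\pi/2<\Theta<0$ in the quadrant and on its top side.
\end{proposition}

\begin{proof}
On the top side, $\phi_3\to+\infty$ because $m\to0$. Let $\psi\in\cH$ be odd in both variables, with the compactly supported trace $\phi_3^-$ on the top side of the quadrant. In the quadrant, $\psi\ge0$ and $\psi+\phi_3\ge0$ by the Phragm\'en--Lindel\"of principle. These two functions have nonnegative traces whose product is zero, so Douglas' formula gives $\int\na\psi\cdot\na(\psi+\phi_3)\le0$ over the quadrant. Therefore
\[
Q(\psi)\le-\int_{\pa S}\big(\pa_\nu\phi_3+\tfrac12e^u\phi_3\big)\psi+2\lambda\int_Se^{2u}\phi_3\psi=0 .
\]
By Lemma \ref{ground} for $\phi_1$, the function $\psi$ is a multiple of $m$. It is odd in $y$, so it is zero. Thus $\phi_3\ge0$ on the top side, which means $m\le T$.

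The bounds on $\phi_2$ follow at once. The bounds on $\Theta$ follow from $\Theta=-\int_0^ym\,dy$ and $0<m<1$.
\end{proof}

\begin{proposition}\label{curvature}
On the top line, $\kappa'<0$ for $x>0$ and $0<\kappa(0)<\frac12$. Moreover $\rho''$ is positive and increases on $[0,\infty)$ to the limit $1/\pi$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\lambda-\kappa-2\kappa^2>0$.} Consider $\mathcal P=e^{-2u}|\na U|^2+\lambda U$. In local physical coordinates its Laplacian is $2|\na^2U|^2-\lambda^2\ge0$. It is positive and tends to zero at infinity. So its maximum is attained on $\pa S$, where $\mathcal P=(\kappa+\frac12)^2$, at a maximum point of $\kappa$. On $\pa S$,
\[
\mathcal P_\nu=|U_\nu|\,(\lambda-\kappa-2\kappa^2).
\]
Hopf's lemma gives the claim at the maximum of $\kappa$. It follows everywhere, since $\kappa+2\kappa^2$ is nonpositive on $[-\frac12,0]$ and increasing on $[0,\infty)$.

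\emph{Step 2: monotonicity of $\kappa$.} The holomorphic function $H=2(u_z^2-u_{zz})$ is real on both axes, and $K=\Im H$ belongs to $H^1(S)$. On the top line, \eqref{ode} gives
\[
\Re H=\tfrac12e^{2u}(\lambda-\kappa-2\kappa^2)>0,\qquad K=e^u\kappa' .
\]
Since $K_y=\pa_x\Re H$, we get for $x>0$
\begin{equation}\label{robin}
K_y+\big(\tfrac12+2\kappa\big)e^uK=-2m\Re H<0 .
\end{equation}
The function $\chi=-e^{-u}\sin\Theta=\Im e^{-g}$ is harmonic and positive in the quadrant. On the top side,
\[
\chi_y=-u_y\chi+me^{-u}\cos\Theta\ge-\kappa e^u\chi .
\]
Picone's inequality therefore gives $\int|\na K^+|^2\ge-\int_0^\infty\kappa e^u(K^+)^2dx$, the first integral being over the quadrant. Testing \eqref{robin} with $K^+$, we obtain
\[
\int_0^\infty\big(\tfrac12+\kappa\big)e^u(K^+)^2\,dx\le0 .
\]
So $K\le0$ on the top side, and hence in the quadrant. A zero of $K$ on the top side would have $K_y\ge0$, contradicting \eqref{robin}. Thus $\kappa'<0$.

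\emph{Step 3: the function $\rho''$.} By \eqref{ode} and Step 1, $\rho''>0$. Differentiating \eqref{ode} gives $2\rho\rho'''=-(1+2\kappa)\kappa'>0$ for $x>0$.

Let $c$ be the limit of $\rho''$. Then $\rho\sim cx^2/2$ and $xm\to2$ on the top line. By the Poisson formula, $xm\to2$ uniformly in $y$. Thus $-\Theta\sim\pi/x$ on the top line. On the other hand $\Theta'=-\kappa/\rho\sim1/(cx^2)$, so $-\Theta\sim1/(cx)$. Hence $c=1/\pi$.

Finally, the Dirichlet-to-Neumann map for functions even in $y$ has symbol $k\tanh(\pi k/2)$. Equivalently,
\begin{equation}\label{hilbert}
u_y(x)=\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{m(\tilde x)}{\sinh(\tilde x-x)}\,d\tilde x .
\end{equation}
Since $0<\rho(0)m<x/\pi$ for $x>0$, we get $0<\kappa(0)<\frac2{\pi^2}\int_0^\infty\frac xs\,dx=\frac12$.
\end{proof}

We record the consequences needed in the next section. Put
\[
L=\frac{P(u)}4,\qquad\mu=\max_{x\ge0}m,\qquad b=-2u_{xx}(0,0),\qquad B_0=\frac2\pi\int_0^\infty\frac{m\,e^{-x}}T\,dx .
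\]

\begin{corol}\label{numbers}
We have
\[
\int_0^\infty\frac{m^2}{T^2}\,dx\le\frac L\pi+2\mu,\qquad\mu\le\frac L{\pi^2},\qquad0<B_0\le b\le\min\Big\{1,\frac{4\mu}\pi,\lambda e^{2u(0,0)}\Big\}.
\]
\end{corol}

\begin{proof}
Since $m'+m^2=\rho''/\rho\le e^u/\pi$, we have $\int_0^\infty m^2\le L/\pi$. Also
\[
\int_0^\infty\frac{m^2}{s^2}\,dx\le\int_0^\infty\frac{\min(T,\mu)^2}{s^2}\,dx=2\mu-\mu^2 .
\]
The first inequality follows, as $T^{-2}=1+s^{-2}$.

Write $\rho_0=\rho(0)$. From $\rho''\le1/\pi$ we get $\rho'^2\le\frac2\pi(\rho-\rho_0)$ and $\rho\le\rho_0+x^2/(2\pi)$. The former gives $\mu\le(2\pi\rho_0)^{-1/2}$, and the latter gives $L\ge\pi^2(2\pi\rho_0)^{-1/2}$.

The Poisson formula $m(x,0)=\frac1\pi\int_\R m(\tilde x)/\cosh(x-\tilde x)\,d\tilde x$ gives
\[
b=\frac4\pi\int_0^\infty\frac{ms}{t^2}\,dx .
\]
Thus $b\le1$ because $m\le T$, and $b\le4\mu/\pi$ because $m\le\mu$. At the origin, \eqref{hopf} reads $\lambda e^{2u}=b-2U_{xx}$. There $U_{xx}\le0$, since $U_x\le0$ for $x>0$.

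It remains to compare $B_0$ with $b$. The function $\iota=mt/x=(\rho'/x)(t/\rho)$ is nondecreasing, because $\rho'$ is convex and $m\le T$. With $\omega_1=xe^{-x}/s$ and $\omega_2=xs/t^3$ we have
\[
B_0=\frac2\pi\int_0^\infty\iota\,\omega_1,\quad b=\frac4\pi\int_0^\infty\iota\,\omega_2,\quad\int_0^\infty\omega_1=\frac{\pi^2}{12},\quad\int_0^\infty\omega_2=\frac12 .
\]
The ratio $\omega_1/\omega_2=1/(T^2(1+T))$ is decreasing. Chebyshev's integral inequality gives $B_0\le\frac{\pi^2}{12}b\le b$.
\end{proof}

\section{Stability of critical points}

Lemma \ref{ground} controls $Q$ on functions that are odd in one of the variables. We now treat functions that are even in both. Put $q=Q/4$ and
\[
\ell(\vp)=\frac14\int_S\na u\cdot\na\vp .
\]
The first lemma reduces such a function to two odd ones.

\begin{lemma}\label{split}
Let $\vp\in\cH$ be even in both variables, with $\vp(0)=0$. There are $\vp_1,\vp_2\in\cH$, with the parities of $\phi_1,\phi_2$ and the top values $T\vp$, $\vp/t$, such that
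\[
q(\vp)=q(\vp_1)+q(\vp_2)+\cR,\qquad\cR\ge\frac{2b}\pi\Big(\int_0^\infty\frac{\vp_2}{t^2}\,dx\Big)^2 .
\]
Moreover $\cR>0$ unless $\vp=0$.
\end{lemma}

\begin{proof}
Write $\vp=\Re\Phi$, where $\Phi=\sum_{n\ge2}c_n\tau^n$ is even with real coefficients. Define
\[
\vp_1=\Re(\Phi\coth z),\qquad\vp_2=-\Im(\Phi/\sinh z).
\]
They have the stated parities and top values, so $\vp_1^2+\vp_2^2=\vp^2$ on $\pa S$. Note that $\coth z=\frac12(\tau^{-1}+\tau)$ and $1/\sinh z=\frac12(\tau^{-1}-\tau)$. The parallelogram law gives
\[
D(\vp_1)+D(\vp_2)=\frac\pi2\sum\big((n-1)+(n+1)\big)c_n^2=D(\vp).
\]
In $S$, using $\coth^2z-\sinh^{-2}z=1$, we find
\[
\vp_1^2+\vp_2^2-\vp^2=\tfrac14\big(|\tau|^{-1}-|\tau|\big)^2|\Phi|^2 .
\]
So the identity holds with
\[
\cR=\frac\lambda8\int_Se^{2u}\big(|\tau|^{-1}-|\tau|\big)^2|\Phi|^2 .
\]
The function $\Phi e^g\,dz/d\tau$ is holomorphic in $\tau$, with leading term $2e^{u(0,0)}c_2\tau^2$. Taking means over circles,
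\[
\cR\ge\pi\lambda e^{2u(0,0)}c_2^2\int_0^1(1-r^2)^2r^3\,dr\ge\frac\pi{24}\,b\,c_2^2 .
\]
On the top line $\tau=e^{i\theta}$, with $\sin\theta=1/t$ and $|d\theta|=dx/t$. Hence
\begin{equation}\label{means}
\int_0^\infty\vp_2\,dx=\int_0^{\pi/2}\vp\,d\theta=0,\qquad\int_0^\infty\frac{\vp_2}{t^2}\,dx=\int_0^{\pi/2}\vp\sin^2\theta\,d\theta=-\frac\pi8c_2 .
\end{equation}
This gives the lower bound with the constant $\frac8{3\pi}$, which exceeds $\frac2\pi$.
\end{proof}

\begin{lemma}\label{key}
For $\vp$ as in Lemma \ref{split}, we have $q(\vp)\ge\cR$ and
\[
\ell(\vp)^2\le0.44\,L\,q(\vp).
\]
\end{lemma}

\begin{proof}
Lemma \ref{ground} gives $q(\vp_1),q(\vp_2)\ge0$, hence $q(\vp)\ge\cR$. For the second inequality we may assume by density that the trace of $\vp$ is smooth and compactly supported. All integrals below are over $(0,\infty)$ in $x$ and $\tilde x$.

We have $\ell(\vp)=\int u_y\vp$. Since $m$ is odd, \eqref{hilbert} can be written as
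\[
u_y=\frac2\pi\,\mathrm{p.v.}\!\int\frac{s\,\tilde t\,\tilde m}{\tilde t^2-t^2}\,d\tilde x+\frac2\pi\int\frac{\tilde m}{\sinh(x+\tilde x)}\,d\tilde x .
\]
Let $\ell(\vp)=\ell_1+\ell_2$ be the corresponding decomposition.

\emph{Step 1: the singular part.} Let $\eta=\vp_1/m=T\vp/m$. It is smooth up to $x=0$, because $m'(0)=\rho''(0)/\rho(0)>0$. Lemma \ref{ground} gives
\[
q(\vp_1)\ge\frac1\pi\iint\frac{(t^2+\tilde t^2)\,s\tilde s}{(t^2-\tilde t^2)^2}\,m\tilde m\,(\eta-\tilde\eta)^2 .
\]
On the other hand, antisymmetrization gives
\[
\ell_1=\frac2\pi\,\mathrm{p.v.}\!\iint\frac{t\tilde t\,m\tilde m\,\eta}{\tilde t^2-t^2}=\frac1\pi\iint\frac{t\tilde t\,m\tilde m\,(\eta-\tilde\eta)}{\tilde t^2-t^2}.
\]
By the Cauchy--Schwarz inequality, $\ell_1^2\le C_1q(\vp_1)$ with
\[
C_1=\frac1\pi\iint\frac{t\tilde t}{t^2+\tilde t^2}\,\frac mT\,\frac{\tilde m}{\tilde T}.
\]
Since $\frac1\pi\int\frac{t\tilde t}{t^2+\tilde t^2}\,d\tilde x=\frac t{2\sqrt{1+t^2}}\le\frac12$, Schur's test and Corollary \ref{numbers} give
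\[
C_1\le\frac12\int\frac{m^2}{T^2}\le\Big(\frac1{2\pi}+\frac1{\pi^2}\Big)L .
\]

\emph{Step 2: the regular part.} We use $\sinh(x+\tilde x)=t\tilde t(T+\tilde T)$ and $\vp=t\vp_2$. By the first identity in \eqref{means}, we may subtract a constant from the coefficient of $\vp_2$. Thus $\ell_2=\int B\vp_2$, where
\[
B=\frac2\pi\int\frac{\tilde m}{\tilde t}\Big(\frac1{T+\tilde T}-\frac1{1+\tilde T}\Big)d\tilde x,\qquad0\le B\le(1-T)B_0 .
\]
For functions even in $x$, the kernel of Lemma \ref{ground} for $\phi_2$ folds to
\[
\frac1{\pi\sinh^2(x-\tilde x)}+\frac1{\pi\sinh^2(x+\tilde x)}=\frac{2(T^2+\tilde T^2)}{\pi t^2\tilde t^2(T^2-\tilde T^2)^2}\ge\frac2{\pi t^2\tilde t^2}.
\]
Therefore
\[
q(\vp_2)\ge\frac1\pi\iint\frac{\phi_2\tilde\phi_2}{t^2\tilde t^2}\Big(\frac{\vp_2}{\phi_2}-\frac{\tilde\vp_2}{\tilde\phi_2}\Big)^2
=\frac2\pi\bigg[\int\frac{\phi_2}{t^2}\int\frac{\vp_2^2}{\phi_2t^2}-\Big(\int\frac{\vp_2}{t^2}\Big)^2\bigg].
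\]
Multiply this by $b\le1$ and add the bound for $\cR$, which cancels the negative term. Since $1/t\le\phi_2\le t$ and $\int t^{-3}=\pi/4$, we get
\[
q(\vp_2)+\cR\ge\frac b2\int\frac{\vp_2^2}{t^3}.
\]
As $\int(1-T)^2t^3=\frac23$, it follows that $\ell_2^2\le C_2\,(q(\vp_2)+\cR)$ with
\[
C_2=\frac{4B_0^2}{3b}\le\frac{4b}3\le\frac{16\mu}{3\pi}\le\frac{16}{3\pi^3}L .
\]

\emph{Step 3.} By the Cauchy--Schwarz inequality and Lemma \ref{split}, $\ell(\vp)^2\le(C_1+C_2)\,q(\vp)$. Finally,
\[
\frac1{2\pi}+\frac1{\pi^2}+\frac{16}{3\pi^3}<0.160+0.102+0.173<0.44 .\qedhere
\]
\end{proof}

\begin{proposition}\label{stable}
If $\vp\in\cH$ and $\int_Se^{2u}\vp=0$, then $Q(\vp)\ge0$. Equality holds only if $\vp$ is a multiple of $u_x$.
\end{proposition}

\begin{proof}
The parity classes are orthogonal for $Q$, and the constraint involves only the part of $\vp$ that is even in both variables. For functions odd in $x$, the claim is Lemma \ref{ground} for $\phi_1$. For nonzero functions odd in $y$, the same lemma gives $Q>0$, since $\phi_2\notin\cH$ by \eqref{hardy}.

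Let $\vp$ be even in both variables. Put $k=\vp(0)$ and $\vp_0=\vp-k$, so that $\ell(\vp_0)=\ell(\vp)$. By \eqref{EL} and the constraint, the bilinear form of $q$ satisfies $q(1,\vp)=-\ell(\vp)$ and $q(1,1)=-L/2$. Hence, by Lemma \ref{key},
\[
q(\vp)=q(\vp_0)-2k\ell(\vp_0)+\frac L2k^2\ge q(\vp_0)-\frac2L\ell(\vp_0)^2\ge0.12\,q(\vp_0).
\]
The right side is positive unless $\vp_0=0$. In that case $\vp$ is constant, and the constraint makes it zero.
\end{proof}

\section{Existence and uniqueness of minimizers}

\begin{theorem}\label{main}
Let $V=2v>0$.
\begin{enumerate}
\item Up to translation in $x$, there is exactly one critical $u\in\cX$ with $A(u)=V$. It is the minimizer of Problem S, and it is strictly stable in the sense of Proposition \ref{stable}.
\item Problem P has exactly one minimizer $\Gamma_v$. Up to rigid motions, Problem Q has exactly one minimizer, which is obtained by reflecting $\Omega_{\Gamma_v}$ and its director across the axis.
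\item $\Gamma_v$ is the graph of an even function $F\in C^\infty(-a,a)\cap C^2[-a,a]$ with $F'<0$ on $(0,a)$. Its curvature $-F''/(1+F'^2)^{3/2}$ decreases strictly on $[0,a]$, from a value in $(0,\frac12)$ to $-\frac12$. At the cusps,
\[
F(X)=\big(\tfrac14+o(1)\big)(a-|X|)^2\qquad\text{as }|X|\to a .
\]
\end{enumerate}
\end{theorem}

We first prove three lemmas. Let $\cC$ be the set of $u\in\cX$ whose two traces are even and nonincreasing in $|x|$. The Poisson kernels of $S$ are symmetric decreasing in $x$, so each $u(\cdot,y)$ then has the same property. We give $\cC$ the topology of locally uniform convergence in $S$, and put
\[
\cK=\{u\in\cC:A(u)=V\},\qquad\cK_c=\{u\in\cK:E(u)\le c\}.
\]

\begin{lemma}\label{compact}
\begin{enumerate}
\item For $w\in\cX$, let $w^*$ be the harmonic function whose traces are the symmetric decreasing rearrangements of those of $w$. Then $w^*\in\cC$, $E(w^*)\le E(w)$ and $A(w^*)\ge A(w)$. Also $\int_Se^{2u}w^*\ge\int_Se^{2u}w$ for all $u\in\cC$.
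\item The set $\{u\in\cC:E(u)\le c,\ A(u)\ge V\}$ is compact and is bounded in $\cH$. On it, $A$ is continuous and $D,P$ are lower semicontinuous. If $u_n\to u$ in this set and $w_n\rightharpoonup w$ in $\cH$, then $\int_Se^{2u_n}w_n\to\int_Se^{2u}w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\cC$, Jensen's inequality gives $\int_\R e^{u(x,y)}dx\le P(u)$. Hence $e^u\le P(u)/|x|$. With \eqref{hardy} this yields, for $N\ge1$,
\begin{equation}\label{tails}
\int_{|x|>N}e^{2u}\le\frac{CP(u)^2}N,\qquad\int_{|x|>N}e^{2u}|w|\le\frac{CP(u)^2\|w\|}{\sqrt N}.
\end{equation}

(1) Rearrangement preserves $P$. Douglas' formula for the strip is
\[
D(w)=\frac1{8\pi}\iint_{\pa S\times\pa S}\frac{(w(p)-w(\tilde p))^2}{|\sinh\frac12(p-\tilde p)|^2},
\]
and its kernels are symmetric decreasing in $x-\tilde x$. Apply Riesz's rearrangement inequality \cite[Theorem 3.7]{LL} to the traces $(w+M)^+$ and to truncated kernels, and then remove the truncations. This gives $D(w^*)\le D(w)$.

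The same argument with the Poisson kernels gives
\[
\int_Iw(x,y)\,dx\le\int_{-|I|/2}^{|I|/2}w^*(x,y)\,dx
\]
for every $y$ and every bounded measurable $I\subset\R$. Hence $\int_S(w-k)^+\le\int_S(w^*-k)^+$ for all $k\in\R$, which implies $A(w)\le A(w^*)$. The last inequality follows by taking for $I$ the superlevel sets of $e^{2u(\cdot,y)}$.

(2) By \eqref{tails}, a fixed rectangle carries at least $V/2$ of the integral $A(u)$. By Trudinger's inequality, the mean of $u$ on this rectangle is bounded below. By Jensen's inequality it is bounded above. So the set is bounded in $\cH$. The other assertions follow from Rellich's theorem, \eqref{trud}, \eqref{tails} and Fatou's lemma.
\end{proof}

\begin{lemma}\label{isolated}
If $u\in\cK$ is critical, then $u$ is an isolated point of $\cK_{E(u)}$.
\end{lemma}

\begin{proof}
Suppose that $u_n\to u$ in $\cK_{E(u)}$ with $\vp_n=u_n-u\neq0$. By lower semicontinuity, $D(u_n)\to D(u)$ and $P(u_n)\to P(u)$. Hence $\delta_n=\|\vp_n\|\to0$ and $e^{u_n}\to e^u$ in $L^1(\pa S)$. By Jensen's inequality, $\int_{|x|>N}e^{u_n(x,y)}dx\to0$ as $N\to\infty$, uniformly in $n$ and $y$. Monotonicity then gives
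\begin{equation}\label{small}
\sup_n\sup_{|x|>N}|x|\,e^{u_n}\to0\qquad\text{as }N\to\infty .
\end{equation}
Pass to a subsequence such that $\psi_n=\vp_n/\delta_n\rightharpoonup\psi$ in $\cH$, with convergence almost everywhere on $\pa S$. The limit is even in $x$.

Let $J(r)=e^r-1-r$. From $A(u_n)=A(u)$ and \eqref{EL},
\begin{gather}
2\int_Se^{2u}\vp_n=-\int_Se^{2u}J(2\vp_n),\label{area}\\
0\ge E(u_n)-E(u)=D(\vp_n)+\int_{\pa S}e^uJ(\vp_n)-\lambda\int_Se^{2u}J(2\vp_n).\label{expand}
\end{gather}
We have $e^{2u}J(2\vp_n)\le2\vp_n^2\max(e^{2u},e^{2u_n})$. Using \eqref{trud} on bounded sets, and \eqref{small} with \eqref{hardy} at infinity, we obtain
\[
\delta_n^{-2}\int_Se^{2u}J(2\vp_n)\to2\int_Se^{2u}\psi^2 .
\]
So \eqref{area} gives $\int_Se^{2u}\psi=0$, and \eqref{expand} with Fatou's lemma gives $Q(\psi)\le0$. Since $u_x$ is odd in $x$, Proposition \ref{stable} implies $\psi=0$. Then $\psi_n(0)\to0$, and \eqref{expand} gives $D(\psi_n)\to0$. This contradicts $\|\psi_n\|=1$.
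\end{proof}

The last lemma provides a deformation that lowers the energy. It is obtained by linearizing the area constraint.

\begin{lemma}\label{deform}
There are maps $\mathcal M:\cK\to\cK$ and $\hat E:\cK\to\R$, continuous on each $\cK_c$, such that
\[
E(\mathcal Mu)\le\hat E(u)\le E(u).
\]
If $\hat E(u)=E(u)$, then $u$ is critical. If $u$ is critical, then $\mathcal Mu=u$.
\end{lemma}

\begin{proof}
For $u\in\cK$, let $\mathcal A(u)$ be the convex set of $w\in\cX$ with $\int_Se^{2u}(w-u)\ge0$. It contains $u$, and its elements satisfy $A(w)\ge V$ by convexity of the exponential. By Lemma \ref{compact}, $E$ has a minimizer $\hat u\in\cC$ on $\mathcal A(u)$. It is unique because $E$ is strictly convex. Put
\[
\hat E(u)=E(\hat u),\qquad\mathcal Mu=\hat u-\tfrac12\log\big(A(\hat u)/V\big).
\]
The two inequalities are then clear.

If $\hat E(u)=E(u)$, then $\hat u=u$. Varying by bounded $\vp$ with $\int_Se^{2u}\vp=0$ gives \eqref{EL}. Conversely, if $u$ is critical, then $E(w)-E(u)\ge2\lambda\int_Se^{2u}(w-u)\ge0$ on $\mathcal A(u)$, so $\hat u=u$.

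Let $u_n\to u$ in $\cK_c$. By Lemma \ref{compact}, there are constants $k_n\to0$ with $\hat u+k_n\in\mathcal A(u_n)$. So $\limsup\hat E(u_n)\le\hat E(u)$. Every limit point of $\hat u_n$ lies in $\mathcal A(u)$, and therefore equals $\hat u$. Continuity of $\hat E$ and $\mathcal M$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: Problem S.} The set $\cX$ contains $-\log|z^2+4|+k$ for every constant $k$. By Lemma \ref{compact}, $E$ has a minimizer on $\{u\in\cX:A(u)\ge V\}$. Its area is $V$, since otherwise subtracting a constant would lower $E$. So Problem S has a minimizer, and it is critical.

By Proposition \ref{symmetry}, every critical point of area $V$ has a translate in $\cK$. Suppose that $\cK$ contains two distinct critical points $u^0$ and $u^1$. The segment between them, corrected by constants to have area $V$, is a path in some $\cK_c$. Let $c_*$ be the infimum of the $c$ for which $u^0$ and $u^1$ lie in the same component of $\cK_c$. For $c>c_*$ these components are compact and nested. Their intersection $\mathcal Z\subset\cK_{c_*}$ is therefore compact and connected, and it contains $u^0$ and $u^1$.

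If $\hat E(u)=c_*$ for some $u\in\mathcal Z$, then $E(u)=c_*$ and $u$ is critical. By Lemma \ref{isolated}, $u$ is then isolated in $\mathcal Z$, which is impossible. Hence $c=\max_{\mathcal Z}\hat E<c_*$. But $\mathcal M(\mathcal Z)$ is a connected subset of $\cK_c$ containing $u^0$ and $u^1$. This contradicts the definition of $c_*$ and proves (1).

\emph{Step 2: the shape.} Let $u$ be the centered minimizer, and let $f(z)=\int_0^ze^g$. By Proposition \ref{slope}, $\Re f'>0$ on the convex set $\overline S$, so $f$ is injective there. By Lemma \ref{integral}, $f$ tends to real limits $\pm a$ as $x\to\pm\infty$, uniformly in $y$. The top line is mapped to the graph $\Gamma_v$ of a smooth even function $F$, with slope $\tan\Theta$ and curvature $\kappa$. The bottom line is mapped to its mirror image.

At both ends $\Theta\to0$ and $\kappa\to-\frac12$. So $F\in C^2[-a,a]$, with $F(\pm a)=F'(\pm a)=0$ and $F''(\pm a)=\frac12$. Propositions \ref{slope} and \ref{curvature} give the remaining assertions of (3).

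\emph{Step 3: Problems Q and P.} The domain $f(S)$ with the director $e^{i\Theta}\circ f^{-1}$ is a bipolar droplet of area $V$ and energy $E(u)$. By Lemma \ref{conformal} it solves Problem Q. By the same lemma and (1), the conformal map of any other solution has derivative of modulus $e^u$, after a translation in $x$, and its director is determined by this map. So the two solutions differ by a rigid motion.

Clearly $\Gamma_v\in\mathcal G_v$, with energy $\mathcal E=E(u)/2$. Any $\Gamma\in\mathcal G_v$ consists, up to a set of length zero, of countably many arches that meet the axis only at their endpoints. Let them enclose the areas $\alpha_iv$, where $\sum\alpha_i=1$, and let $d_i$ and $l_i$ be their elastic energies and lengths. Dilating an arch by $\alpha_i^{-1/2}$ and reflecting it produces a bipolar droplet of area $V$. Hence $d_i+l_i/\sqrt{\alpha_i}\ge\mathcal E$, and
\[
\sum_i(d_i+l_i)\ge\mathcal E\sum_i\sqrt{\alpha_i}\ge\mathcal E .
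\]
So $\Gamma_v$ solves Problem P. If $\Gamma$ is also a solution, it has a single arch, and its double solves Problem Q with its poles on the axis, symmetric about the origin. Thus $\Gamma=\Gamma_v$.
\end{proof}

The bipolar hypothesis enters through Lemma \ref{conformal}. If one assumes only that $n$ is tangent to $\pa\Omega$, then $f'e^{-g}$ is real on the boundary but may change sign. This allows additional cusps, pointing inward as well as outward, and the following question remains open.

\begin{problem}{1}
Is the droplet of Theorem \ref{main} still optimal among Jordan domains when $n$ may reverse its orientation along the boundary any number of times?
\end{problem}

\end{document}
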